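\documentclass[12pt]{amsart}
\usepackage{amssymb, enumitem}

\newcommand\br{\mathbb{R}}
\newcommand\f{\mathfrak f}
\newcommand\g{\mathfrak g}
\newcommand\p{\mathfrak p}
\newcommand\q{\mathfrak q}
\newcommand\one{\mathbf 1}
\newcommand\ve{\varepsilon}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\Span{\operatorname{Span}}
\newcommand\diag{\operatorname{diag}}
\newcommand\Id{\operatorname{Id}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ip{\langle\cdot,\cdot\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\begin{document}

\title{Einstein metrics on Ledger--Obata spaces and trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To every tree with $m$ labelled leaves and no vertices of degree two we attach a family of invariant metrics on the Ledger--Obata space $F^m/\diag(F)$. We prove that, with one exception, each family contains exactly one Einstein metric up to scaling. These metrics are irreducible, have non-negative sectional curvature, and determine their trees. It follows that non-routine Einstein metrics exist precisely when $m\ge5$, which answers a question of Chen, Nikonorov and Nikonorova, and that their number grows at least exponentially with $m$. For $m\ne4$ we show that the metrics are non-degenerate among all invariant metrics, and we find their coindices and their unstable manifolds under the Ricci flow. The construction extends to aligned spaces with any number of simple factors.
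\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A Riemannian metric $g$ is called \emph{Einstein} if $\Ric(g)=\lambda g$ for a constant $\lambda$. On a compact homogeneous space, the invariant Einstein metrics are the critical points of the scalar curvature on the set of invariant metrics of fixed volume. The \emph{coindex} of such a metric is the number of positive eigenvalues of the Hessian. For the general theory we refer to \cite{Bes,BWZ}.

Throughout the paper, $F$ is a compact connected simple Lie group with the Lie algebra $\f$, and $\ip$ is minus the Killing form of $\f$. The quotient $F^m/\diag(F)$ by the diagonal subgroup is called a \emph{Ledger--Obata space} \cite{LO}. It is diffeomorphic to $F^{m-1}$, and its invariant metrics depend on $m(m-1)/2$ parameters. By Bochner's theorem an invariant Einstein metric has $\lambda>0$; we call it \emph{normalised} if $\lambda=\frac14$.

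The standard metric on a Ledger--Obata space is Einstein. Hence so are the products of normalised standard metrics on spaces $F^{m_i}/\diag(F)$ with $\sum(m_i-1)=m-1$. These products and their multiples are called \emph{routine}; there is one for each partition of $m-1$. For $m=3$ and $m=4$ there are no other invariant Einstein metrics \cite{Nik,CNN}. Chen, Nikonorov and Nikonorova \cite{CNN} asked whether non-routine ones exist for larger $m$. Nikolayevsky and Nikonorov \cite{NN} classified the naturally reductive and the geodesic orbit metrics on Ledger--Obata spaces, and concluded that a non-routine Einstein metric cannot be geodesic orbit.

We solve the Einstein equation in a much larger class. Let $m\ge3$. By a \emph{tree} we mean a finite tree whose leaves are $1,\dots,m$ and whose other vertices, called \emph{inner}, have degree at least three. The cotangent space of $F^m/\diag(F)$ at the origin is $Z\otimes\f$, where $Z=\{\xi\in\br^m \mid \sum\xi_i=0\}$. The dual of an invariant metric is $P\otimes\ip$ for a positive definite quadratic form $P$ on $Z$. For an edge $e$ of a tree $\tau$, let $\chi_e(\xi)$ be the sum of the $\xi_i$ over the leaves on one side of $e$. On $Z$, the choice of the side affects only the sign. We say that an invariant metric is \emph{of type $\tau$} if $P$ equals
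\begin{equation}\label{eq:type}
P_\beta=\sum\nolimits_e\beta_e\chi_e^2,\qquad \beta_e\in\br\setminus\{0\}.
\end{equation}
There are between $m$ and $2m-3$ parameters $\beta_e$, and we do not assume that they are positive. When $\tau$ is the star, we get the naturally reductive metrics of \cite[Theorem~1(b)]{NN}.

\begin{theorem}\label{th:main}
Call a tree exceptional if it has four leaves and five edges.
\begin{enumerate}[label=\emph{(\alph*)},ref=\alph*]
\item\label{it:unique} If $\tau$ is not exceptional, then $F^m/\diag(F)$ carries exactly one normalised Einstein metric $g_\tau$ of type $\tau$. If $\tau$ is exceptional, there is none.
\item\label{it:geom} All the coefficients $\beta_e$ of $g_\tau$ are positive. The metric $g_\tau$ is irreducible and has non-negative sectional curvature.
\item\label{it:isom} The metrics $g_\tau$ and $g_{\tau'}$ are isometric if and only if $\tau$ and $\tau'$ are isomorphic as unlabelled trees.
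\end{enumerate}
\end{theorem}

The star gives the standard metric. Every other $g_\tau$ is non-routine, and so is not geodesic orbit.

\begin{corollary}\label{c:count}
The space $F^m/\diag(F)$ admits a non-routine invariant Einstein metric if and only if $m\ge5$. In that case it admits at least $2^{m-4}$ pairwise non-homothetic irreducible invariant Einstein metrics of non-negative sectional curvature.
\end{corollary}

In particular, the number of irreducible homogeneous Einstein metrics on $S^3\times\dots\times S^3$ is at least exponential in the dimension. For small $m$ we obtain the following numbers of homothety classes.
\[
\begin{array}{l|cccccccc}
m&3&4&5&6&7&8&9&10\\ \hline
\text{routine metrics}&2&3&5&7&11&15&22&30\\
\text{metrics }g_\tau&1&1&3&7&13&32&73&190\\
\text{products of }g_\tau\text{'s and bi-invariant metrics}&2&3&7&15&33&76&180&448
\end{array}
\]

The next two theorems describe the position of $g_\tau$ among \emph{all} invariant metrics.

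\begin{theorem}\label{th:rigid}
Let $m\ne4$ and let $\tau$ be a tree with $n$ edges. Then $g_\tau$ is a non-degenerate critical point of the scalar curvature on the set of all invariant metrics of the same volume, and its coindex is $n-1$. In particular, $g_\tau$ is isolated among the normalised invariant Einstein metrics.
\end{theorem}

For the standard metric, a lower bound for the coindex was given in \cite{GL}.

\begin{theorem}\label{th:flow}
Let $m\ne4$. An invariant metric lies on an ancient solution $g(t)$ of the Ricci flow with $\lim_{t\to-\infty}2|t|^{-1}g(t)=g_\tau$ if and only if it is of type $\tau$ and all its coefficients $\beta_e$ are positive.
\end{theorem}

Finally, we replace the factors $F$ by larger groups. Let $G_1,\dots,G_m$ be compact connected simple Lie groups, each containing $F$ as a proper closed subgroup. Let $B_i$ be the Killing form of $G_i$, and define $\kappa_i\in(0,1)$ by $\ip=-\kappa_iB_i|_\f$.

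\begin{theorem}\label{th:aligned}
Suppose that for every $i$ the standard metric on $G_i/F$ is Einstein, with the Einstein constant $\frac14(1+2c_i)$, and that
\begin{equation}\label{eq:cond}
3\sqrt{\kappa_i(1-\kappa_i)}+c_i\sqrt{\kappa_i/(1-\kappa_i)}\le1+2c_i.
\end{equation}
Then for every tree $\tau$, the space $(G_1\times\dots\times G_m)/\diag(F)$ admits an invariant Einstein metric whose restriction to $F^m/\diag(F)$ is of type $\tau$, with positive coefficients.
\end{theorem}

Condition \eqref{eq:cond} holds whenever $\kappa_i\le\frac18$. If $G_i/F$ is symmetric, then $c_i=\frac12$, and it holds whenever $\kappa_i\le\frac12$. The spaces in Theorem~\ref{th:aligned} are aligned in the sense of Lauret and Will. For earlier results on their Einstein metrics, mostly with few factors or with equal factors, see \cite{LW1,LW2,Si}.

Several ingredients are classical. Metrics \eqref{eq:type} with positive coefficients are quotients of bi-invariant metrics, as in Cheeger's construction \cite{Ch}. For $F=\mathrm{SU}(2)$ the forms $\chi_e^2\otimes\ip$ are the squares of the bending Hamiltonians of \cite{KM}; see \cite{Jo} for integrable geodesic flows on Ledger--Obata spaces. When the symmetries of $\tau$ leave only two edge lengths, $g_\tau$ can also be found by the canonical variation \cite[\S9.G]{Bes}. What makes an arbitrary tree tractable is a formula for the Ricci tensor in terms of electrical resistances (Proposition~\ref{p:ricci}). It turns the Einstein equation into a Dirichlet problem on the tree which obeys a maximum principle.

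We do not prove that every irreducible invariant Einstein metric on $F^m/\diag(F)$ is a multiple of some $g_\tau$. This is true for $m\le4$ by \cite{Nik,CNN}, and we leave it open for $m\ge5$.

\smallskip
In Section~\ref{s:pre} we fix the notation and compute the Ricci tensor. Theorem~\ref{th:main} and Corollary~\ref{c:count} are proved in Section~\ref{s:einstein}, Theorems~\ref{th:rigid} and~\ref{th:flow} in Section~\ref{s:rigid}, and Theorem~\ref{th:aligned} in Section~\ref{s:aligned}.

\section{Preliminaries}\label{s:pre}

\subsection{Invariant metrics and their Ricci tensors}\label{ss:metrics}

Denote by $\delta_1,\dots,\delta_m$ the standard basis of $\br^m$, by $\one$ its sum, and by $\circ$ the entrywise product of vectors or matrices. The tangent space of $F^m/\diag(F)$ at the origin is $(\br^m/\br\one)\otimes\f$. An invariant metric is $T\otimes\ip$, where $T$ is a symmetric positive semidefinite matrix with the kernel $\br\one$ \cite[Section~5.2]{NN}. The form $P$ on $Z$ is dual to $T$.

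We say that a symmetric matrix \emph{represents} its restriction to $Z$. Given $w\in\br^m$ with $\one^tw=1$, every quadratic form on $Z$ has a unique representative which annihilates $w$. This representative of $P$, denoted by the same letter, satisfies $TP=\Id-w\one^t$.

Define a quadratic form $\rho(P)$ on $Z$ by requiring the Ricci tensor with both indices raised to be $\frac14\rho(P)\otimes\ip$. The normalised Einstein equation is then $\rho(P)=P$.

\begin{lemma}\label{l:ric}
If $Pw=0$ and $\one^tw=1$, then $\rho(P)$ is represented by the matrix
\[
P\circ P-2P(T\circ P-\Id)P.
\]
\end{lemma}

\begin{proof}
Let $B$ be the Killing form of $F^m$ and $\{X_a\}$ an orthonormal basis of the invariant complement $\p=w^\perp\otimes\f$. By \cite[7.38]{Bes}, for $X\in\p$,
\begin{equation}\label{eq:besse}
\Ric(X,X)=-\tfrac12\sum_a|[X,X_a]_\p|^2-\tfrac12B(X,X)+\tfrac14\sum_{a,b}([X_a,X_b]_\p,X)^2.
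\end{equation}
Take the tensor product of a $T$-orthonormal basis $\{b_a\}$ of $w^\perp$ and an orthonormal basis $\{E_\alpha\}$ of $\f$. Then $P=\sum b_ab_a^t$, and $\sum_\alpha|[E,E_\alpha]|^2=1$ for a unit vector $E\in\f$. For $X=f\otimes E$ the right-hand side of \eqref{eq:besse} becomes
\[
-\tfrac12f^t(T\circ P)f+\tfrac12f^tf+\tfrac14(Tf)^t(P\circ P)Tf.
\]
It remains to put $f=P\xi$ with $\xi\in Z$, so that $Tf=\xi$.
\end{proof}

\subsection{Trees as electrical networks}\label{ss:trees}

Fix a tree $\tau$. Denote by $d_v$ the degree of a vertex $v$, and by $[x,y]$ the path from $x$ to $y$. The forms $\chi_e^2$ are linearly independent. Indeed, every edge $e$ is the intersection of two paths $[i,j]$ and $[k,l]$ between leaves, and then $P_\beta(\delta_i-\delta_j,\delta_k-\delta_l)=\pm\beta_e$. Let $\mathcal B$ be the set of all $\beta$, possibly with zero coordinates, for which $P_\beta$ is positive definite. It is open and convex, and it contains the positive orthant.

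Suppose first that all $\beta_e>0$. We give the edge $e$ the length $\beta_e$ and regard $\tau$ as an electrical network in which resistance equals length and all the leaves are grounded. For a point $x\in\tau$, let $S^x$ be the matrix whose $(k,l)$ entry is the length of $[x,k]\cap[x,l]$. If we subdivide $\tau$ at $x$ and identify $\chi_e$ with the indicator vector of the leaves which $e$ separates from $x$, then $S^x=\sum\beta_e\chi_e\chi_e^t$. So $S^x$ represents $P_\beta$.

Let a unit current enter at $x$. Denote by $\Gamma(x)$ the potential of $x$, and by $w^x_k$ the current leaving through the leaf $k$. Then $\one^tw^x=1$, and Ohm's law gives $S^xw^x=\Gamma(x)\one$. If $x$ is not a leaf, then $\Gamma(x)$ and all $w^x_k$ are positive, and $S^x$ is positive definite and block diagonal, with one block for each branch at $x$. Omitting $x$ from the notation, we obtain for the representative with $Pw=0$
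\begin{equation}\label{eq:PT}
P=S-\Gamma\one\one^t,\qquad T=S^{-1}-\Gamma^{-1}ww^t.
\end{equation}

For a vertex $v$ we write $\Gamma_v=\Gamma(v)$. For an edge $e=uv$, let $a_{v,e}$ be the resistance between $v$ and the ground after the removal of $e$; it is zero if $v$ is a leaf. Put
\[
W_e=\beta_e+a_{u,e}+a_{v,e},\qquad r_{v,e}=W_e-a_{v,e},\qquad p_{v,e}=a_{v,e}/W_e.
\]
So $r_{v,e}$ is the resistance of the branch at $v$ containing $e$, and $p_{v,e}$ is the share of a current entering at $v$ which takes that branch. At the point $x\in e$ at the distance $s$ from $v$ we have
\begin{equation}\label{eq:Gamma}
\Gamma(x)=(a_{v,e}+s)(W_e-a_{v,e}-s)/W_e.
\end{equation}
These quantities satisfy
\begin{equation}\label{eq:net}
\begin{gathered}
\Gamma_v=W_ep_{v,e}(1-p_{v,e}),\qquad \beta_e=W_e(1-p_{u,e}-p_{v,e}),\\
p_{v,e}=0\ \text{ if $v$ is a leaf},\qquad \sum\nolimits_{e\ni v}p_{v,e}=1\ \text{ if $v$ is inner}.
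\end{gathered}
\end{equation}

\begin{lemma}\label{l:net}
\begin{enumerate}[label=\emph{(\roman*)},ref=\roman*]
\item\label{it:ext} The functions $\Gamma_v,W_e,p_{v,e},a_{v,e},r_{v,e}$ of $\beta$ extend to rational functions without poles on $\mathcal B$. They satisfy \eqref{eq:net} there, and $W_e=1/T(\chi_e,\chi_e)>0$.
\item\label{it:mu} Let $\beta\in\mathcal B$ and let $e$ be an edge at an inner vertex $v$. There are numbers $\mu_{e'}$, indexed by the other edges at $v$, such that $\sum\mu_{e'}=1$ and $\mu_{e'}r_{v,e'}=a_{v,e}$.
\item\label{it:rec} Let all $\beta_e>0$. Suppose some numbers $\Gamma_v,W_e,p_{v,e}$ satisfy \eqref{eq:net}, with all $W_e>0$ and with $\Gamma_v>0$ at the inner vertices. Then they are the quantities defined above.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta$ be positive and let $e\ne e'$ be edges at an inner vertex $v$. As $S^v$ is block diagonal, $(S^v)^{-1}\chi_e=\Gamma_v^{-1}w^v\circ\chi_e$. Moreover, $p_{v,e}=\chi_e^tw^v$. So \eqref{eq:PT} gives
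\[
T(\chi_e,\chi_e)=1/W_e,\qquad T(\chi_e,\chi_{e'})=-p_{v,e}p_{v,e'}/\Gamma_v,
\]
and the numbers $\mu_{e'}=-W_eT(\chi_e,\chi_{e'})$ are as in \eqref{it:mu}. For every $\beta\in\mathcal B$ the linear system $\one^tw=1$, $S^vw=\Gamma_v\one$ has a unique solution $(w,\Gamma_v)$, because $S^v$ is definite on $Z$. Hence all our quantities, including $\mu_{e'}$, extend to $\mathcal B$, and rational identities between them persist. This proves \eqref{it:ext} and \eqref{it:mu}.

For \eqref{it:rec} it suffices to show that the resistance $a_{v,e}$ equals the given number $W_ep_{v,e}$. We use induction on the number of leaves on the side of $e$ containing $v$. The claim is clear for a leaf. If $v$ is inner, then by the inductive hypothesis the branch through an edge $e'=vu'\ne e$ has the resistance $\beta_{e'}+W_{e'}p_{u',e'}=\Gamma_v/p_{v,e'}$. In parallel these branches give $\Gamma_v/(1-p_{v,e})=W_ep_{v,e}$.
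\end{proof}

\subsection{The Ricci tensor of a metric of type $\tau$}

\begin{proposition}\label{p:ricci}
For every $\beta\in\mathcal B$ we have
\begin{equation}\label{eq:phi}
\rho(P_\beta)=\sum\nolimits_e\beta_e\phi_e\chi_e^2,\quad\text{where}\quad \phi_e=3(\Gamma_u+\Gamma_v)+\beta_e^2/W_e\ \text{ for } e=uv.
\end{equation}
If all the coordinates of $\beta$ are positive, then $\phi_e$ is the mean value of $6\Gamma$ on $e$.
\end{proposition}

\begin{proof}
The second claim follows from \eqref{eq:Gamma}. By Lemma~\ref{l:net}\eqref{it:ext} we may assume $\beta$ positive in the first one. A quadratic form on $Z$ is determined by its values on the vectors $\xi=\delta_i-\delta_j$, so we need to show that $\rho(P_\beta)(\xi)=6\int_{[i,j]}\Gamma$.

Apply Lemma~\ref{l:ric} with $w=\delta_j$ and $P=S^j$, and put $f=P\xi$. Then $f_k$ is the distance from $j$ to the point where $[j,k]$ leaves $[j,i]$, and $R=f_i$ is the length of $[i,j]$. All the row sums of $T\circ P-\Id$ except the $j$-th vanish, while $f_j=0$. Together with $Tf=\xi$ this gives
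\begin{align*}
f^t(T\circ P-\Id)f&=-\sum\nolimits_{k<l}T_{kl}P_{kl}(f_k-f_l)^2,\\
\xi^t(P\circ P)\xi=R^2=(f\circ f)^tTf&=-\sum\nolimits_{k<l}T_{kl}(f_k+f_l)(f_k-f_l)^2.
\end{align*}
Whenever $f_k\ne f_l$ we have $P_{kl}=\min(f_k,f_l)$. Therefore, with $s^+=\max(s,0)$,
\[
\rho(P_\beta)(\xi)=-\sum_{k<l}T_{kl}|f_k-f_l|^3=-6\int_0^R\sum_{k,l}T_{kl}(f_k-s)^+(s-f_l)^+\,ds.
\]
Let $x\in[j,i]$ be at the distance $s\in(0,R)$ from $j$. Then $(f_k-s)^+=S^x_{ik}$ and $(s-f_l)^+=S^x_{lj}$. By \eqref{eq:PT} the integrand is $(S^xTS^x)_{ij}=S^x_{ij}-\Gamma(x)=-\Gamma(x)$.
\end{proof}

\section{Einstein metrics of type $\tau$}\label{s:einstein}

By Proposition~\ref{p:ricci}, a metric of type $\tau$ is a normalised Einstein metric if and only if $\phi_e=1$ for every edge $e$. We rewrite this system in the unknowns $X_v=1-6\Gamma_v$. Introduce the functions
\[
Q(X,Y)=3(X+Y)+X^2+XY+Y^2,\qquad h(X,Y)=\frac{2X+Y}{\sqrt{Q(X,Y)}}
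\]
on the convex set $\Omega=\{(X,Y)\mid 2X+Y>0,\ X+2Y>0,\ X\le1,\ Y\le1\}$.

\begin{lemma}\label{l:h}
\begin{enumerate}[label=\emph{(\roman*)},ref=\roman*]
\item\label{it:dom} The partial derivatives of $h$ satisfy $h_X>|h_Y|$ on $\Omega$.
\item\label{it:half} The function $h$ extends continuously to $\overline\Omega$, with $h(0,0)=0$ and $h(1,Y)=1$. If $(X,Y)\in\overline\Omega$ and $X\le0$, then $h(X,Y)\le\frac12$, with equality only at $(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to the common factor $\frac32Q^{-3/2}$, the derivatives $h_X$ and $h_Y$ are $2X+3Y+Y^2$ and $Y(1-X)$. Their difference $(X+Y)(2+Y)$ is positive, which proves \eqref{it:dom} for $Y\ge0$. Their sum $2(X+2Y)+Y(Y-X)$ is positive for $Y<0$, which proves it in the remaining case.

On $\overline\Omega$ we have $0\le2X+Y\le3(X+Y)\le Q$, so $0\le h\le\sqrt Q$, and the continuity follows. Next, $Q(1,Y)=(2+Y)^2$. If $X\le0$, then $Y\ge0$, and $s=X+Y\le1$ satisfies $2X+Y\le s$ and $Q\ge3s+s^2$. Hence $h^2\le s/(3+s)\le\frac14$, and equality requires $s=1$.
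\end{proof}

\begin{proposition}\label{p:dir}
The normalised Einstein metrics of type $\tau$ are in one-to-one correspondence with the solutions of the system
\begin{equation}\label{eq:dir}
X_v=1\ \text{ if $v$ is a leaf},\qquad \sum\nolimits_{u\sim v}h(X_v,X_u)=d_v-2\ \text{ if $v$ is inner},
\end{equation}
such that $(X_v,X_u)\in\Omega$ for all adjacent vertices $u\sim v$. The correspondence is given by $X_v=1-6\Gamma_v$ and $\beta_{uv}=\frac13\sqrt{Q(X_u,X_v)}$.
\end{proposition}

\begin{proof}
Suppose that $\phi_e=1$ and $\beta_e\ne0$ for all $e$. For an edge $e=uv$ abbreviate $X=X_v$, $Y=X_u$, $p=p_{v,e}$, $q=p_{u,e}$, $\beta=\beta_e$, $W=W_e$, and put $\sigma=\beta^2/W>0$. By \eqref{eq:net} we have $\Gamma_v-\Gamma_u=\beta(p-q)$, $\sigma=\beta(1-p-q)$ and $(1-2p)^2=1-4\Gamma_v/W$. So, independently of the Einstein equation,
\begin{equation}\label{eq:sigma}
\beta(1-2p)=\sigma-\Gamma_v+\Gamma_u,\qquad \beta^2=(\sigma-\Gamma_v+\Gamma_u)^2+4\sigma\Gamma_v.
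\end{equation}
The equation $\phi_e=1$ says that $X+Y=2\sigma>0$, and then \eqref{eq:sigma} gives
\begin{equation}\label{eq:edge}
3\beta(1-2p)=2X+Y,\qquad 9\beta^2=Q(X,Y),\qquad W=\frac29\Big(3+X+\frac{Y^2}{X+Y}\Big).
\end{equation}

We claim that $0\le p<\frac12$. Put $A_{v,e}=a_{v,e}(1-a_{v,e}-2\Gamma_v)$. The cubic $H(s)=s-3s^2+2s^3/W$ has the derivative $1-6s(W-s)/W$, and so $H(a_{u,e}+\beta)-H(a_{u,e})=\beta(1-\phi_e)=0$. As $a_{u,e}+\beta=r_{v,e}$, this means that
\begin{equation}\label{eq:A}
A_{u,e}=r_{v,e}(1-r_{v,e}-2\Gamma_v).
\end{equation}
Let $v$ be inner. Applying \eqref{eq:A} to the other edges $e'=vu'$ at $v$ and using Lemma~\ref{l:net}\eqref{it:mu} we get
\[
A_{v,e}=(d_v-2)a_{v,e}^2+\sum\nolimits_{e'}\mu_{e'}^2A_{u',e'}.
\]
As $A$ vanishes at the leaves, induction shows that $A_{v,e}\ge a_{v,e}^2$ for all $v$ and $e$. With $a=a_{v,e}$ and $r=r_{v,e}$, this inequality and \eqref{eq:A} yield
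\[
a(1-2\Gamma_v)\ge2a^2,\qquad r(1-2\Gamma_v)\ge r^2.
\]
Since $a+r=W>0$, adding them shows that $1-2\Gamma_v>0$. Hence $a,r\ge0$, so that $0\le p\le1$ and $\Gamma_v=a(1-p)\ge0$. Also $2a\le1-2\Gamma_v$, that is,
\[
2a(2-p)\le1.
\]
On the other hand, $9W\ge8-12\Gamma_v$ by \eqref{eq:edge}, with equality only if $Y=0$. Multiplying by $p$ we obtain
\[
a\bigl(9+12p(1-p)\bigr)\ge8p.
\]
Eliminating $a$ gives $(1-2p)(9-2p)\ge0$, so $p\le\frac12$. If $p=\frac12$, then both inequalities are equalities. This forces $Y=0$, $a=\frac13$ and $X=0$, contrary to $X+Y>0$. The claim is proved.

By symmetry $q<\frac12$, so $\beta=W(1-p-q)>0$. Now \eqref{eq:edge} shows that $(X,Y)\in\Omega$, $\beta=\frac13\sqrt Q$ and $1-2p=h(X,Y)$. Then \eqref{eq:dir} follows from \eqref{eq:net}.

Conversely, take a solution of \eqref{eq:dir} with all the pairs in $\Omega$. Since $h(1,Y)=1$, we have $X_v<1$ at the inner vertices. Define
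\[
\Gamma_v=\frac{1-X}6,\qquad \beta_e=\frac{\sqrt Q}3,\qquad W_e=\frac{2Q}{9(X+Y)},\qquad p_{v,e}=\frac{1-h(X,Y)}2.
\]
As $Q-(2X+Y)^2=3(X+Y)(1-X)$, these numbers satisfy \eqref{eq:net}. By Lemma~\ref{l:net}\eqref{it:rec} they are the electrical quantities of $\beta$, and \eqref{eq:phi} gives $\phi_e=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
\eqref{it:unique} Let $X\ne X'$ be two solutions as in Proposition~\ref{p:dir}. Choose a vertex $v$ maximising $|X'_v-X_v|$. It is inner, and we may assume that $X'_v>X_v$. By Lemma~\ref{l:h}\eqref{it:dom} and the convexity of $\Omega$, every term $h(X_v,X_u)$ strictly increases along the segment from $X$ to $X'$. This contradicts \eqref{eq:dir} and proves the uniqueness.

If $\tau$ is exceptional, then by uniqueness a solution takes the same value $X>0$ at both inner vertices. But $h(X,1)=\frac{2X+1}{X+2}>\frac12$ and $h(X,X)>0$, so \eqref{eq:dir} fails.

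To prove the existence, extend $h$ continuously to the square $[-\frac12,1]^2$ by
\[
\tilde h(X,Y)=h\bigl(X,\max(Y,-X/2,-2X)\bigr).
\]
Then $\tilde h(-\frac12,Y)=0$ and $\tilde h(1,Y)=1$. As $0<d_v-2<d_v$, the Poincar\'e--Miranda theorem gives a solution of \eqref{eq:dir}, with $\tilde h$ in place of $h$, such that $-\frac12<X_v<1$ at the inner vertices.

Suppose that $(X_v,X_u)\notin\Omega$ for some edge $uv$, and let $X_v\le X_u$. Then $2X_v+X_u\le0$, so $X_v\le0$ and $\tilde h(X_v,X_u)=0$. By Lemma~\ref{l:h}\eqref{it:half} the equation at $v$ gives $d_v-2\le\frac12(d_v-1)$. Hence $d_v=3$ and equality holds, so $X_v=0$ and the two other neighbours of $v$ are leaves. It follows that $X_u=0$, and the same argument applies to $u$. Thus $\tau$ is exceptional. For any other tree all the pairs lie in $\Omega$, and Proposition~\ref{p:dir} applies.

\eqref{it:geom} The positivity is a part of Proposition~\ref{p:dir}. Taking $x$ inside $[k,l]$ in \eqref{eq:PT} we get $T_{kl}=-w_kw_l/\Gamma\ne0$ for all $k\ne l$. If the metric were reducible, then by \cite[Proposition~4]{NN} there would be two partitions of $\{1,\dots,m\}$, each with at least two parts, such that $T_{kl}\ne0$ only when $k$ and $l$ share a part of one of them. This is impossible, as a complete graph is not a union of two disconnected spanning subgraphs.

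Let $V$ and $E$ be the sets of vertices and edges of $\tau$, and orient the edges. Equip $F^E$ with the bi-invariant metric $\bigoplus_e\beta_e^{-1}\ip$. The group $F^V$ acts on it isometrically and transitively by $x_{uv}\mapsto k_ux_{uv}k_v^{-1}$, with the isotropy group $\diag(F)$. The normal subgroup corresponding to the inner vertices acts freely, and the quotient is $F^m/\diag(F)$. The differential of the projection at the identity sends $(U_e)$ to $\sum\pm\chi_e\otimes U_e$. So the quotient metric has the dual $P_\beta\otimes\ip$, and its curvature is non-negative by O'Neill's formula.

\eqref{it:isom} By \cite[Theorem~3]{NN}, the connected isometry group of an irreducible invariant metric is the image of $F^m$. Hence an isometry between $g_\tau$ and $g_{\tau'}$, which we may assume to fix the origin, induces an automorphism of $\f\oplus\dots\oplus\f$ preserving the diagonal. Such an automorphism is a permutation of the summands followed by the same automorphism of each of them. So the two forms $P$ differ by a permutation of the coordinates. But $P_\beta(\delta_i-\delta_j)$ is the distance between the leaves $i$ and $j$, and a tree with positive edge lengths is determined by these distances \cite[Chapter~7]{SS}. The converse follows from the uniqueness in \eqref{it:unique}.
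\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:count}]
For $m\le4$ see \cite{Nik,CNN}. Let $m\ge5$. For each of the $2^{m-3}$ compositions $m-2=k_1+\dots+k_s$, take a path on $s$ vertices, attach $k_i$ leaves to its $i$-th vertex, and add one more leaf at each end. Two such trees are isomorphic only if the compositions agree up to reversal. This gives at least $2^{m-4}$ non-isometric metrics $g_\tau$, which are non-homothetic because they are normalised. An irreducible routine metric is a multiple of the standard one, so only the star gives a routine metric.
\end{proof}

\begin{example}
Let $\tau$ have two inner vertices, each carrying $k$ leaves. Then \eqref{eq:phi} gives $\phi_e=1$ for all $e$ if the pendant edges have the length $k^2/(k^2+2k-2)$ and the inner edge has the length $k(k-2)/(k^2+2k-2)$. For $k=3$ this is a non-routine Einstein metric on $F^6/\diag(F)$. For $k=2$ the inner edge collapses and we return to the standard metric, which explains the exception in Theorem~\ref{th:main}.
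\end{example}

\section{Rigidity and the Ricci flow}\label{s:rigid}

In this section $m\ne4$. Then for the metric $g_\tau$ we have
\begin{equation}\label{eq:deg4}
6\Gamma_v<1\quad\text{whenever}\quad d_v\ge4.
\end{equation}
Indeed, if $X_v\le0$, then \eqref{eq:dir} and Lemma~\ref{l:h}\eqref{it:half} imply that $d_v=4$ and that all the neighbours of $v$ are leaves.

The scalar curvature of an invariant metric equals $\frac14\dim F\cdot\tr(T\rho(P))$. Put
\[
\Psi(P)=\tr(T\rho(P))-\log\det P,
\]
where the determinant is taken in a fixed basis of $Z$. By the first variation formula for the scalar curvature \cite[4.17]{Bes}, $\rho(P)-P$ is the gradient of $\Psi$ relative to the inner product $\tr(T\ve T\ve')$ on quadratic forms $\ve,\ve'$ on $Z$.

Let $D$ be the differential of $\rho$ at $g_\tau$. The Hessian of $\Psi$ at $g_\tau$ is given by $D-\Id$, so $D$ is self-adjoint. By Proposition~\ref{p:ricci}, it preserves the space $\mathcal L=\Span(\chi_e^2)$.

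\subsection{Proof of Theorem~\ref{th:rigid}}

\begin{lemma}\label{l:normal}
Every eigenvector of $D$ with an eigenvalue at least $1$ lies in $\mathcal L$.
\end{lemma}

\begin{proof}
Let $x\in\tau$ be a point other than a leaf. Divide the branches at $x$ into two groups, with the sets of leaves $I$ and $J$. Let $Z_I,Z_J\subset Z$ consist of the vectors supported in $I$ and in $J$. In the notation of \eqref{eq:PT} put
\[
M=\Gamma^{-1}\diag(w)S,\qquad K=(S^{-1}\circ S-\Id)S.
\]
These matrices are block diagonal and satisfy $\one^tM=\one^t$ and $\one^tK=0$, so they preserve $Z_I$ and $Z_J$. They are self-adjoint relative to the inner product $S$. The matrix $M$ is column stochastic, so its eigenvalues lie in $[-1,1]$. The operator $K$ is positive semidefinite by Fiedler's inequality $S^{-1}\circ S\ge\Id$ \cite{Fi}.

Represent a form $\ve$ by the matrix with $\ve w=0$, and put $N=T\circ P-\Id$. The variation of $T$ in the direction $\ve$ is $-T\ve T$, so Lemma~\ref{l:ric} gives
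\[
\tfrac12D\ve=P\circ\ve-\ve NP-PN\ve-P(T\circ\ve)P+P((T\ve T)\circ P)P.
\]
Let $\xi\in Z_I$ and $\eta\in Z_J$. The vectors $P\xi=S\xi$ and $P\eta=S\eta$ are supported in $I$ and in $J$. For $k\in I$ and $l\in J$ we have $P_{kl}=-\Gamma$ and $T_{kl}=-w_kw_l/\Gamma$. Hence on the pair $(\xi,\eta)$ the first and the last term each give $-\Gamma\ve(\xi,\eta)$, and the fourth term, with its sign, gives $\Gamma\ve(M\xi,M\eta)$. Furthermore, $NP=K-\Gamma M^2-\Gamma\Id$ on $Z$, by \eqref{eq:PT}. Altogether,
\begin{multline*}
(D\ve)(\xi,\eta)=2\Gamma\bigl(\ve(M^2\xi,\eta)+\ve(M\xi,M\eta)+\ve(\xi,M^2\eta)\bigr)\\
-2\ve(K\xi,\eta)-2\ve(\xi,K\eta).
\end{multline*}
The right-hand side defines a self-adjoint operator on bilinear forms on $Z_I\times Z_J$ whose eigenvalues are at most $6\Gamma(x)$.

Now let $\ve$ be an eigenvector of $D$ with an eigenvalue at least $1$. Then $\ve(Z_I,Z_J)=0$ whenever $6\Gamma(x)<1$. There is such a point $x$ inside every edge, since $6\Gamma$ is non-constant there and has the mean value $1$. By \eqref{eq:deg4}, every vertex of degree at least four is such a point too. Two paths between leaves which have no common edge are either separated by an edge or cross at a vertex of degree at least four. Therefore
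\begin{equation}\label{eq:disj}
\ve(\delta_i-\delta_j,\delta_k-\delta_l)=0\quad\text{if $[i,j]$ and $[k,l]$ have no common edge.}
\end{equation}

For $k,l\ne m$ let $k\wedge l$ be the vertex at which $[m,k]$ and $[m,l]$ part, with $k\wedge k=k$. Put $\ve_{kl}=\ve(\delta_k-\delta_m,\delta_l-\delta_m)$. If $k\wedge l=k'\wedge l$, then $\ve_{kl}=\ve_{k'l}$ by \eqref{eq:disj}. The pairs $\{k,l\}$ with a given inner vertex $k\wedge l$ are the edges of a complete multipartite graph, which is connected. So $\ve_{kl}=\theta(k\wedge l)$ for some function $\theta$ on the vertices. Setting $\theta(m)=0$ we get $\ve=\sum_{e=uv}(\theta(v)-\theta(u))\chi_e^2$, where $u$ is the end of $e$ nearer to $m$.
\end{proof}

\begin{lemma}\label{l:tangent}
All the eigenvalues of $D$ on $\mathcal L$ are greater than $1$.
\end{lemma}

\begin{proof}
Denote by a dot the derivative along a vector $\sum\dot\beta_e\chi_e^2\in\mathcal L$. By \eqref{eq:phi}, $D$ sends $\dot\beta_e$ to $\dot\beta_e+\beta_e\dot\phi_e$. So it suffices to show that if $c\ge0$ and
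\begin{equation}\label{eq:eig}
\beta_e\dot\phi_e+c\dot\beta_e=0\quad\text{for all } e,
\end{equation}
then $\dot\beta=0$.

Consider an edge $e=uv$. By \eqref{eq:phi} and \eqref{eq:sigma}, the quantities $\phi_e$, $\beta_e$ and $p_{v,e}$ are functions of $\Gamma_v$, $\Gamma_u$ and $\sigma=\beta_e^2/W_e$. We have $\dot\phi_e=\dot\sigma+3\dot\Gamma_v+3\dot\Gamma_u$ and
\[
\beta_e\dot\beta_e=(\sigma+\Gamma_v+\Gamma_u)\dot\sigma+(\sigma+\Gamma_v-\Gamma_u)\dot\Gamma_v+(\sigma-\Gamma_v+\Gamma_u)\dot\Gamma_u.
\]
For fixed $\dot\Gamma_v$ and $\dot\Gamma_u$, both $\dot\phi_e$ and $\dot\beta_e$ are increasing affine functions of $\dot\sigma$. By \eqref{eq:eig}, $\dot\sigma$ lies in the closed interval between their zeros. Hence $\dot p_{v,e}$ lies between the values it would take for $\dot\phi_e=0$ and for $\dot\beta_e=0$. By \eqref{eq:edge} and \eqref{eq:sigma} these values are
\[
3(h_X\dot\Gamma_v+h_Y\dot\Gamma_u)\qquad\text{and}\qquad\frac{(\sigma+\Gamma_v)\dot\Gamma_v-\Gamma_v\dot\Gamma_u}{\beta_e(\sigma+\Gamma_v+\Gamma_u)}.
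\]

Suppose that $\dot\Gamma\ne0$, and choose $v$ maximising $|\dot\Gamma_v|$. This vertex is inner, and we may assume that $\dot\Gamma_v>0$. For every edge at $v$ both values are positive, the first one by Lemma~\ref{l:h}\eqref{it:dom}. This contradicts $\sum_e\dot p_{v,e}=0$. So $\dot\Gamma=0$, and then $\dot\sigma=0$ and $\dot\beta_e=0$ on every edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
By Lemmas~\ref{l:normal} and~\ref{l:tangent}, the operator $D-\Id$ is invertible and has exactly $n$ positive eigenvalues. Since $\rho$ is homogeneous of degree two, $DP=2P$. The hypersurface of metrics of the same volume has the tangent space $P^\perp$, and on this hypersurface $\Psi$ is an increasing affine function of the scalar curvature. So the Hessian of the scalar curvature is non-degenerate and has $n-1$ positive eigenvalues.
\end{proof}

\subsection{Proof of Theorem~\ref{th:flow}}

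\begin{proof}[Proof of Theorem~\ref{th:flow}]
The Ricci flow reads $dP/dt=\frac12\rho(P)$. For $t<0$, replace $g(t)$ by $2|t|^{-1}g(t)$ and use the time $s=-\log|t|$. The equation becomes the gradient flow $dP/ds=\rho(P)-P$ of $\Psi$. By Proposition~\ref{p:ricci} it preserves $\mathcal L$, where it has the form
\[
d\beta_e/ds=\beta_e(\phi_e-1).
\]
In particular, the positive orthant is invariant.

On this orthant $W_e\le n\max\beta$, so that
\[
\tr(T\rho(P))=\sum\nolimits_e\beta_e\phi_e/W_e\ge\sum\nolimits_e\beta_e^3/W_e^2\ge n^{-2}\max\beta.
\]
Hence an upper bound on $\Psi$ bounds $\beta$ from above and $\det P$ from below. Therefore the backward trajectory of any point of the orthant stays in a compact subset of $\mathcal B$ and exists for all times. By the {\L}ojasiewicz theorem on analytic gradient flows, it converges to a critical point $\beta^*\in\mathcal B$ with non-negative coordinates.

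Suppose that some coordinate of $\beta^*$ vanishes. If $\beta^*_e=0$ for $e=uv$, then \eqref{eq:net} gives $\Gamma_u=\Gamma_v$, and so $\phi_e(\beta^*)=6\Gamma_v$. If this happens for a pendant edge $e$, then $\phi_e(\beta^*)=0$. Otherwise, contracting the edges of zero length gives a tree $\tau'$, and $\beta^*$ defines the metric $g_{\tau'}$ by Theorem~\ref{th:main}. The image of $v$ in $\tau'$ has degree at least four, so $\phi_e(\beta^*)<1$ by \eqref{eq:deg4}. In both cases $d(\log\beta_e)/ds$ has a negative limit as $s\to-\infty$, which contradicts $\beta_e\to0$. Thus $\beta^*$ is positive and defines $g_\tau$. Placing the given metric at the time $t=-2$, we obtain the ``if'' part.

By Lemmas~\ref{l:normal} and~\ref{l:tangent}, $g_\tau$ is a hyperbolic equilibrium with the unstable subspace $\mathcal L$. As $\mathcal L$ is invariant, a neighbourhood of $g_\tau$ in the positive orthant is a local unstable manifold. Every trajectory which converges to $g_\tau$ as $s\to-\infty$ meets it, and therefore lies in the orthant.
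\end{proof}

\section{Aligned spaces}\label{s:aligned}

Write $\g_i=\f\oplus\q_i$ for the $B_i$-orthogonal decomposition of the Lie algebra of $G_i$. The standard metric on $G_i/F$ is Einstein with the constant $\frac14(1+2c_i)$ exactly when the Casimir operator of $\f$ relative to $-B_i$ acts on $\q_i$ as $c_i\Id$ \cite{WZ}.

On $(G_1\times\dots\times G_m)/\diag(F)$ consider the orthogonal sum of the metric $T\otimes\ip$ on the fibre $F^m/\diag(F)$ and the metrics $-y_i^{-1}B_i$ on $\q_i$, where $y_i>0$. Put $\ell_i=\kappa_i(1-\kappa_i)y_i^2$.

\begin{lemma}\label{l:aligned}
This metric satisfies $\Ric=\frac14g$ if and only if
\begin{equation}\label{eq:aligned}
\rho(P)+\sum\nolimits_i\ell_i\xi_i^2=P\quad\text{and}\quad(1+2c_i)y_i-2c_i\kappa_iT_{ii}y_i^2=1\ \text{ for all } i.
\end{equation}
\end{lemma}

\begin{proof}
We apply \eqref{eq:besse} to $G_1\times\dots\times G_m$. For $i\ne j$ every term of $\Ric(\q_i,\q_j)$ vanishes. For $X\in\q_i$ and $V$ tangent to the fibre, each of the three terms of $\Ric(X,V)$ is a multiple of $B_i(X,V_i)=0$, where $V_i\in\f$ is the $i$-th component of $V$.

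For $V=P\xi\otimes E$ with $|E|=1$, the contributions of $\q_i$ to the first two terms of \eqref{eq:besse} cancel. Its contribution to the third one is
\[
-\tfrac14\xi_i^2\kappa_i^2y_i^2\tr\bigl((\operatorname{ad}E)^2|_{\q_i}\bigr)=\tfrac14\ell_i\xi_i^2.
\]
For $X\in\q_i$ with $B_i(X,X)=-1$, the terms containing basis vectors tangent to the fibre cancel. What remains is the Ricci curvature $\frac14(1+2c_i)$ of $G_i/F$ and the term $-\frac12\sum_a|[X,X_a]_\f|^2=-\frac12c_i\kappa_iT_{ii}y_i$. Their sum must equal $\frac14y_i^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:aligned}]
We look for $P=P_\beta$, and we index the pendant edges by their leaves. By Proposition~\ref{p:ricci}, the first equation of \eqref{eq:aligned} requires $\phi_e=1$ on the inner edges. If the leaf $i$ is adjacent to $v$, then $\phi_i=2\Gamma_v+\beta_i$ by \eqref{eq:net}, and the equation requires
\begin{equation}\label{eq:leaf}
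\beta_i(1-2\Gamma_v-\beta_i)=\ell_i.
\end{equation}

Define $\bar y_i>0$ by $\kappa_i(1-\kappa_i)\bar y_i^2=\frac19$. Our unknowns are $y_i\in[0,\bar y_i]$ and, at the inner vertices, $X_v\in[-\frac12,1]$. Put $\Gamma_v=(1-X_v)/6$, and for a leaf $i$ adjacent to $v$ put
\begin{gather*}
\beta_i=\max\Big(2\Gamma_v,\ \tfrac12-\Gamma_v+\sqrt{\big((\tfrac12-\Gamma_v)^2-\ell_i\big)^+}\,\Big),\\
p_i=\Gamma_v/\beta_i,\qquad z_i=(1-p_i)/\beta_i.
\end{gather*}
These functions are continuous, and $\beta_i\ge\frac13$. Since $\ell_i\le\frac19$, the inequality $(\frac12-\Gamma_v)^2<\ell_i$ implies $\Gamma_v>\frac16$, and hence $\beta_i=2\Gamma_v$. So \eqref{eq:leaf} holds whenever $p_i<\frac12$.

We also have $z_i\le\frac32$. This is clear if $p_i=\frac12$. Otherwise \eqref{eq:leaf} gives
\[
z_i=\frac{3\beta_i^2-\beta_i+\ell_i}{2\beta_i^3}\le\frac32-\frac{3(\beta_i-\frac13)^3}{2\beta_i^3}.
\]

Consider the system
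\begin{gather*}
\sum_{u\sim v\text{ inner}}\tilde h(X_v,X_u)+\sum_{i\sim v\text{ a leaf}}(1-2p_i)=d_v-2,\\
(1+2c_i)y_i-2c_i\kappa_iz_iy_i^2=1.
\end{gather*}
The left-hand side of the first equation is $0$ at $X_v=-\frac12$ and $d_v$ at $X_v=1$. That of the second one is $0$ at $y_i=0$. At $y_i=\bar y_i$ it is at least $(1+2c_i)\bar y_i-3c_i\kappa_i\bar y_i^2$, which is at least $1$ by \eqref{eq:cond}. By the Poincar\'e--Miranda theorem there is a solution, and it has $y_i>0$ and $X_v<1$.

Suppose $X_v\le0$. The terms of the equation at $v$ coming from inner edges are less than $\frac12$ by Lemma~\ref{l:h}\eqref{it:half}. So are the other terms, because $\Gamma_v\ge\frac16$ and $\ell_i>0$ give $\beta_i<4\Gamma_v$. Since $d_v-2\ge\frac12(d_v-1)$, none of the terms vanishes. But an inner edge with $(X_v,X_u)\notin\Omega$, or a leaf with $p_i=\frac12$, would produce a vanishing term at a vertex with $X_v\le0$. Hence the pairs on all the inner edges lie in $\Omega$, and \eqref{eq:leaf} holds for all $i$.

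On the inner edges define $\beta_e,W_e,p_{v,e}$ as at the end of the proof of Proposition~\ref{p:dir}. On the pendant edge $i$ take $W_i=1/z_i$, with the share $p_i$ at the inner end and $0$ at the leaf. These numbers satisfy \eqref{eq:net}. By Lemma~\ref{l:net} they are the electrical quantities of $\beta$, and $T_{ii}=1/W_i=z_i$. So both equations \eqref{eq:aligned} hold.
\end{proof}

\end{document}
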